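\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Fact}[Th]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\vph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\tpi}{2\pi\sqrt{-1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\title[Contiguity relations of $F_D$ from the series]
{Contiguity relations of Lauricella's $F_D$ from its power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Goto's matrix contiguity relations for
  Lauricella's hypergeometric function $F_D$.
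  It uses four termwise identities of the power series, and
  needs neither an integral representation nor twisted cohomology.
  The coefficient matrices are quotients of explicit matrices,
  and we show that these send one auxiliary vector
  to all the contiguous vectors involved.
  The same proof applies to the Laurent series solutions of
  Lauricella's system.
\end{abstract}

\maketitle

\section{Introduction}
For $x=(x_1,\ldots,x_m)$ with $|x_i|<1$, and for parameters
$a\in\C$, $b=(b_1,\ldots,b_m)\in\C^m$, $c\in\C-\Z_{\leq 0}$,
Lauricella's function $F_D$ is the sum of the series
\begin{align*}
  F_D(a,b,c;x)=\sum_{n\in\Z_{\geq 0}^m}
  \frac{(a,|n|)(b_1,n_1)\cdots(b_m,n_m)}{(c,|n|)\,n_1!\cdots n_m!}\,x^n .
\end{align*}
Here $(s,\nu)=s(s+1)\cdots(s+\nu-1)$, and we write $|n|$, $|b|$ for
the sums of the entries of $n$, $b$.
A contiguity relation describes how $F_D$ and its first derivatives
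change when a parameter moves by one.

Scalar relations of this kind are classical.
Carlson \cite{Carlson} gave relations among contiguous functions, and
Miller \cite{Miller} arranged the shift operators into a Lie algebra;
see also \cite{BKM} and \cite{KM}.
Goto \cite[Theorem 4 and Proposition 5]{Goto} obtained the relations
in a closed matrix form that is suited to computations with
contingency tables.
His proof passes from the Euler integral to a twisted cohomology group.
It relies on the dimension of this group,
on its comparison with cohomology with compact support,
on the intersection numbers of Cho and Matsumoto \cite{CM},
and on the period formulas of \cite{M-FD}.
Goto and Matsumoto \cite{GM} extended that method to
functions of type $(k+1,k+n+2)$.
In another direction, contiguity matrices can be computed by algorithms
\cite{Takayama}, \cite{MT}, and for $m=1$ the shift in $a$ is
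derived from the series and the differential equation in
\cite[Section 4]{TGKT}.

We prove Goto's theorem for all $m$ from the series alone.
His coefficients are quotients of matrices $C,Q_0,\ldots,Q_{m+1}$,
and we never compute these quotients.
We introduce instead the vector
$$
G={}^t(ag,\ x_1\pa_1g,\ \ldots,\ x_m\pa_mg),\qquad
g=\frac1c F_D(a,b,c+1;x),
$$
and show that $CG,Q_0G,\ldots,Q_{m+1}G$ are,
up to scalars, the contiguous vectors themselves.
All the relations then follow by eliminating $G$.
The theorem and its matrices are due to Goto, and
the scalar identities used on the way are classical.
Our contribution is the proof by way of $G$.
In cohomological terms, $G$ corresponds to the basis dual to
the one in \cite{Goto}; such pairs of bases occur in
\cite[Proposition 3.3]{GM}, although we make no use of this interpretation.

The proof of the relations occupies Sections \ref{sec-matrices},
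\ref{sec-contiguity}, and \ref{sec-proof}, where
$C$ and $Q_k$ are given by explicit formulas.
In \cite{Goto} they are introduced as intersection matrices.
To cover that formulation as well,
we check in Section \ref{sec-intersection},
from the definition of the intersection form,
that the two descriptions agree.
In Section \ref{sec-application}, we obtain the relations for
the Laurent series solutions without constructing twisted cycles.
Statements in \cite{Goto} and \cite{GM} are numbered as in the arXiv versions.

\section{Shift operators and coefficient matrices}
\label{sec-matrices}
We put $\pa_i:=\pa/\pa x_i$, $\theta_i:=x_i\pa_i$, and
$\theta:=\theta_1+\cdots+\theta_m$.
Let $e_1,\ldots,e_m$ be the unit vectors of $\C^m$, and set
$$
e_0:=0,\qquad x_0:=0,\qquad x_{m+1}:=1 .
$$
The indices $i,j$ run over $1,\ldots,m$ unless stated otherwise, and
we usually omit the argument $x$.
The only property of $F_D$ that we need is the following.

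\begin{Fact}[cf.\ \cite{Miller}]\label{shift}
  We have
  \begin{align}
    \label{shift-a}
    (\theta+a)F_D(a,b,c)&=a\,F_D(a+1,b,c),\\
    \label{shift-b}
    (\theta_i+b_i)F_D(a,b,c)&=b_i\,F_D(a,b+e_i,c),\\
    \label{shift-c}
    (\theta+c-1)F_D(a,b,c)&=(c-1)\,F_D(a,b,c-1)\qquad(c\neq1),\\
    \label{shift-d}
    c\,\pa_iF_D(a,b,c)&=ab_i\,F_D(a+1,b+e_i,c+1).
  \end{align}
\end{Fact}
\begin{proof}
  Compare the coefficients of $x^n$, using
  $(s+\nu)(s,\nu)=(s,\nu+1)=s\,(s+1,\nu)$.
\end{proof}

In the rest of this section, we assume
\begin{align}
  \label{nonzero}
  a\neq 0,1,c,\qquad b_1\cdots b_m\neq0 .
\end{align}
Entries of vectors and matrices of size $m+1$ are numbered from $0$ to $m$.
With $N$ the matrix whose entries are all $1$, we define
\begin{align*}
  C(a,b,c)&:=\frac{1}{c-a}N
  +\diag\Bigl(\frac1a,-\frac1{b_1},\ldots,-\frac1{b_m}\Bigr),\\
  Q(a,b,c)&:=\begin{pmatrix}
    \frac{c-\sum_jb_jx_j}{a(a-1)}&\frac{1-x_1}{a-1}&\cdots&\frac{1-x_m}{a-1}\\[2pt]
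    \frac{1-x_1}{a}&\frac{1-x_1}{b_1}&&0\\
    \vdots&&\ddots&\\
    \frac{1-x_m}{a}&0&&\frac{1-x_m}{b_m}
  \end{pmatrix},\\
  Q_k(a,b,c)&:=Q(a,b,c)+(1-x_k)\,C(a,b,c)\qquad(0\leq k\leq m+1).
\end{align*}
In particular, $Q_{m+1}=Q$.
These are the matrices of \cite[Fact 1 and Proposition 5]{Goto}
divided by $\tpi$, a factor that cancels in every relation below.

We handle them through the row vectors
$$
r:=\frac{1}{c-a}\Bigl(\frac ca,1,\ldots,1\Bigr),\qquad
w_i:=\Bigl(\frac1a,\ \frac{1}{b_i}e_i\Bigr).
$$
The rows of $C$ and $Q$ are as follows:
\begin{align}
  \label{rows}
  \begin{array}{c|cc}
    &\text{row }0&\text{row }i\\ \hline
    C& r& r-w_i\\[2pt]
    Q& \frac{1}{a-1}\bigl((c-a)r-\sum_jb_jx_jw_j\bigr)&(1-x_i)w_i
  \end{array}
\end{align}

\begin{Lem}\label{invertible}
  Suppose $c\neq|b|$. Then $C$ is invertible.
  So is $Q$ if no $x_i$ is $1$, and so is $Q_0$ if
  no $x_i$ is $0$ and $c\neq|b|+1$.
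\end{Lem}
\begin{proof}
  Since $(c-a)r-\sum_jb_jw_j=\frac{c-|b|}{a}(1,0,\ldots,0)$,
  the vectors $r,w_1,\ldots,w_m$ span $\C^{m+1}$.
  By (\ref{rows}), they lie in the row space of $C$, and in that of $Q$.
  The rows of $Q_0=Q+C$ are
  $$
  \rho_0=\frac{1}{a-1}\Bigl((c-1)r-\sum_jb_jx_jw_j\Bigr),\qquad
  \rho_i=r-x_iw_i .
  $$
  As $(a-1)\rho_0-\sum_jb_j\rho_j=(c-1-|b|)r$,
  their span contains $r$, and hence every $w_i$.
\end{proof}

\section{Contiguity relations}
\label{sec-contiguity}
The relations concern the column vector
$$
F(a,b,c):={}^t\Bigl(f,\ \frac{1-x_1}{b_1}\pa_1f,\ \ldots,\
\frac{1-x_m}{b_m}\pa_mf\Bigr),\qquad f=F_D(a,b,c).
$$
We state them under the hypothesis of \cite{Goto}, namely
\begin{align}
  \label{generic}
  a,\ b_1,\ \ldots,\ b_m,\ c-a,\ c-|b|\ \notin\Z .
\end{align}

\begin{Th}[Contiguity relations, \cite{Goto}]\label{main}
  Assume (\ref{generic}). Then
  \begin{align*}
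    F(a-1,b,c)&=\frac{a-1}{c-a}\,Q_{m+1}(a,b,c)\,C(a,b,c)^{-1}F(a,b,c),\\
    F(a,b,c-1)&=\frac{c-a-1}{c-1}\,Q_0(a+1,b,c)\,Q_{m+1}(a+1,b,c)^{-1}F(a,b,c),\\
    F(a,b-e_k,c)&=Q_k(a+1,b,c+1)\,Q_0(a+1,b,c+1)^{-1}F(a,b,c)
    \quad(1\leq k\leq m).
  \end{align*}
\end{Th}
So that both sides are defined, it is understood that
$c\notin\Z_{\leq0}$, that $c\neq1$ in the second relation,
and that $x_1\cdots x_m\neq0$ in the third.
The coefficients are rational in $x$, so
the relations persist under analytic continuation.

We deduce the theorem from a statement that involves no inverse matrix.

\begin{Prop}\label{key}
  Assume (\ref{nonzero}) and $c\notin\Z_{\leq0}$, and put
  $$
  g:=\frac1cF_D(a,b,c+1),\qquad
  G:={}^t(ag,\ \theta_1g,\ \ldots,\ \theta_mg).
  $$
  Then, with all the matrices taken at $(a,b,c)$, we have
  \begin{align}
    \label{key-C}
    F(a,b,c)&=(c-a)\,CG,\\
    \label{key-Q}
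    F(a-1,b,c)&=(a-1)\,Q_{m+1}G,\\
    \label{key-k}
    F(a-1,b-e_k,c-1)&=\frac{(a-1)(c-a)}{c-1}\,Q_kG\qquad(0\leq k\leq m).
  \end{align}
  In (\ref{key-k}), we require $c\neq1$, and also $b_k\neq1$ if $k\geq1$.
\end{Prop}
This is proved in Section \ref{sec-proof}.

\begin{proof}[Proof of Theorem \ref{main}]
  The inverses exist by Lemma \ref{invertible}.
  Eliminating $G$ from (\ref{key-C}) and (\ref{key-Q}) gives the first relation.
  For the second, eliminate $G$ from (\ref{key-Q}) and
  the case $k=0$ of (\ref{key-k}), both at $(a+1,b,c)$.
  For the third, eliminate $G$ from the cases $0$ and $k$ of (\ref{key-k}),
  both at $(a+1,b,c+1)$.
\end{proof}

\begin{Rem}
  The first relation has been proved under the conditions
  (\ref{nonzero}), $c\notin\Z_{\leq0}$, and $c\neq|b|$ only.
  It therefore holds, with no passage to a limit, when
  $a,b_i\in\Z_{<0}$ and $c\in\Z_{>0}$.
  This includes the case in \cite[Proposition 15 (1)]{Goto}.
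\end{Rem}

\begin{Ex}
  By (\ref{rows}), we have $rC^{-1}=(1,0,\ldots,0)$ and $w_iC^{-1}=(1,-e_i)$.
  Thus the coefficient matrix of the first relation is
  $$
  \frac{1}{c-a}\begin{pmatrix}
    c-a-\sum_jb_jx_j&b_1x_1&\cdots&b_mx_m\\
    (a-1)(1-x_1)&(a-1)(x_1-1)&&0\\
    \vdots&&\ddots&\\
    (a-1)(1-x_m)&0&&(a-1)(x_m-1)
  \end{pmatrix},
  $$
  which agrees with \cite[Example 7]{Goto} for $m=2$.
\end{Ex}

\section{Proof of Proposition \ref{key}}
\label{sec-proof}
Put $f:=F_D(a,b,c)$ and $h:=F_D(a-1,b,c)/(a-1)$.
Fact \ref{shift} gives
\begin{align}
  \label{fgh}
  (\theta+c)g=f=(\theta+a-1)h,\qquad
  (\theta_i+b_i)g=\frac{b_i}{c}F_D(a,b+e_i,c+1)=\pa_ih .
\end{align}
Hence
\begin{align}
  \label{rG}
  rG=\frac{f}{c-a},\qquad w_iG=\frac{\pa_ih}{b_i}.
\end{align}
We also see from (\ref{fgh}) that
$(\theta_i+b_i)f=(\theta+c)\pa_ih$ and $\pa_if=(\theta+a)\pa_ih$.
The difference of these two equations is
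\begin{align}
  \label{diff}
  b_if-(1-x_i)\pa_if=(c-a)\pa_ih .
\end{align}

\begin{proof}[Proof of (\ref{key-C}) and (\ref{key-Q})]
  We insert (\ref{rG}) into (\ref{rows}).
  The entries of $(c-a)CG$ are $f$ and $f-(c-a)\pa_ih/b_i$,
  and the latter is $(1-x_i)\pa_if/b_i$ by (\ref{diff}).
  The entries of $QG$ are $(f-\theta h)/(a-1)=h$ and $(1-x_i)\pa_ih/b_i$.
\end{proof}

\begin{proof}[Proof of (\ref{key-k})]
  Since $Q_k=Q+(1-x_k)C$, the two formulas just proved turn
  (\ref{key-k}) into
  \begin{align}
    \label{three}
    \frac{c-1}{a-1}F(a-1,b-e_k,c-1)
    =\frac{c-a}{a-1}F(a-1,b,c)+(1-x_k)F(a,b,c).
  \end{align}
  Let $h_k:=\frac{c-1}{a-1}F_D(a-1,b-e_k,c-1)$.
  By (\ref{shift-c}) and (\ref{fgh}), we have
  $h_0=(\theta+c-1)h=(c-a)h+f$.
  For $k\geq1$, (\ref{shift-d}) and (\ref{shift-b}) give
  $$
  \pa_kh_k=(b_k-1)f,\qquad (\theta_k+b_k-1)h_k=(b_k-1)h_0,
  $$
  so that $h_k=h_0-x_kf$. In all cases, therefore,
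  $$
  h_k=(c-a)h+(1-x_k)f .
  $$
  This is the $0$-th entry of (\ref{three}).
  For $i\neq k$, applying $\frac{1-x_i}{b_i}\pa_i$ to it gives
  the $i$-th entry.
  Finally, for $k\geq1$, the $k$-th entry is $(1-x_k)f$ on both sides:
  on the left because $\pa_kh_k=(b_k-1)f$, and on the right by (\ref{diff}).
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Intersection numbers}
\label{sec-intersection}
We show that $\tpi\,C$ and $\tpi\,Q_k$ are
the intersection matrices of \cite{Goto}.
Assume (\ref{generic}), let $x_0,\ldots,x_{m+1}$ be distinct,
and put $x_{m+2}:=\infty$.
On $T:=\C-\{x_0,\ldots,x_{m+1}\}$, consider
$$
u:=t^{|b|-c}(t-1)^{c-a}\prod_j(t-x_j)^{-b_j},\qquad
\om:=d\log u,\qquad \na:=d+\om\wedge .
$$
The residues $\al_p$ of $\om$ at $x_p$ $(0\leq p\leq m+2)$ are
$|b|-c,-b_1,\ldots,-b_m,c-a,a$, and none of them is an integer.

For holomorphic $1$-forms $\psi,\vph$ on $T$, the intersection number is
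$$
I_c(\psi,\vph):=\int_T(\psi-\na v)\wedge\vph ,
$$
where $v$ is a smooth function such that $\psi-\na v$ has compact support.
Near each $x_p$, two choices of $v$ differ by a single-valued
constant multiple of $u^{-1}$, that is, by $0$.
By Stokes' theorem, $I_c(\psi,\vph)$ is thus independent of $v$.
Clearly it vanishes when $\psi$ is $\na$-exact.
We include the usual proof of the one formula that we need.

\begin{Fact}[\cite{CM}]\label{residue}
  If $\psi$ and $\vph$ have at most simple poles at $x_0,\ldots,x_{m+2}$, then
  $$
  I_c(\psi,\vph)=\tpi\sum_{p=0}^{m+2}
  \frac{\Res_{x_p}\psi\cdot\Res_{x_p}\vph}{\al_p}.
  $$
\end{Fact}
\begin{proof}
  Integrating $u\psi$ termwise near $x_p$ and dividing by $u$,
  we get a holomorphic function $v_p$ with $\na v_p=\psi$ and
  $v_p(x_p)=\Res_{x_p}\psi/\al_p$.
  Take $v=\sum_p\chi_pv_p$, where $\chi_p$ is a cutoff function equal to $1$
  near $x_p$. Then $(\psi-\na v)\wedge\vph=-d(v\vph)$, and
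  Stokes' theorem gives $I_c(\psi,\vph)=\tpi\sum_p\Res_{x_p}(v_p\vph)$.
\end{proof}

The forms used in \cite{Goto} are
$$
\vph_0:=\frac{dt}{t-1},\qquad
\vph_i:=\frac{dt}{t-1}-\frac{dt}{t-x_i}.
$$

\begin{Prop}\label{agree}
  With $i,j$ running over $0,\ldots,m$, we have
  $$
  \bigl(I_c(\vph_i,\vph_j)\bigr)_{i,j}=\tpi\,C,\qquad
  \bigl(I_c((t-x_k)\vph_i,\vph_j)\bigr)_{i,j}=\tpi\,Q_k
  \quad(0\leq k\leq m+1).
  $$
\end{Prop}
\begin{proof}
  By Fact \ref{residue}, the linear map
  $\psi\mapsto\bigl(I_c(\psi,\vph_0),\ldots,I_c(\psi,\vph_m)\bigr)/(\tpi)$
  sends $dt/(t-1)$ to $r$ and $dt/(t-x_i)$ to $w_i$ $(1\leq i\leq m)$.
  So it sends $\vph_0,\ldots,\vph_m$ to the rows of $C$ in (\ref{rows}).
  It also kills $\na t$. Since
  \begin{align*}
    (t-1)\vph_0&=dt=\frac{1}{a-1}\Bigl((c-a)\frac{dt}{t-1}
    -\sum_{j=1}^mb_jx_j\frac{dt}{t-x_j}-\na t\Bigr),\\
    (t-1)\vph_i&=(1-x_i)\frac{dt}{t-x_i}\qquad(1\leq i\leq m),
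  \end{align*}
  it sends these forms to the rows of $Q$.
  (The first identity is that of \cite[Lemma 8]{Goto};
  it follows by expanding $\na t=dt+t\om$ in partial fractions.)
  It remains to write $t-x_k=(t-1)+(1-x_k)$.
\end{proof}

\section{Application---Laurent series solutions}
\label{sec-application}
Because Section \ref{sec-proof} uses nothing about $F_D$ beyond
Fact \ref{shift}, it applies to other series too.
For $1\leq k\leq m$, consider the $\Ga$-series (cf.\ \cite{GKZ})
$$
f^{(k)}(a,b,c):=\sum_{\mu\in\Lambda_k}
\frac{x^\mu}{\Ga(1-a-|\mu|)\,\Ga(c+|\mu|)
\prod_{j}\Ga(1-b_j-\mu_j)\,\Ga(1+\mu_j)},
$$
where $|\mu|=\mu_1+\cdots+\mu_m$ and
$$
\Lambda_k:=(-b_1,\ldots,-b_{k-1},\ b_1+\cdots+b_{k-1}-c,\ 0,\ldots,0)+\Z^m .
$$
A term vanishes unless the integers $n_j=-b_j-\mu_j$ $(j<k)$,
$n_k=c-1+|\mu|$, and $n_j=\mu_j$ $(j>k)$ are all non-negative.
Written in these indices, $f^{(k)}$ is the solution in \cite[Fact 10]{Goto}.
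It is a product of powers of the $x_j$ times a power series in
$x_k/x_j$ $(j<k)$, $x_k$, and $x_j/x_k$ $(j>k)$.
By the reflection formula and Stirling's formula,
$1/(\Ga(s+\nu)\Ga(s'-\nu))$ grows at most polynomially in $\nu\in\Z$,
locally uniformly in $s,s'$.
Hence this power series converges when its variables have modulus less than $1$,
and its sum is also holomorphic in $(a,b,c)$.

We take $x$ in this domain with $x_j\neq0,1$, fix branches of the $\log x_j$,
and define $F^{(k)}$ from $f^{(k)}$ as $F$ was defined from $F_D$.

\begin{Cor}[{\cite[Corollary 13]{Goto}}]
  Under (\ref{generic}), we have, for $1\leq l\leq m$,
  \begin{align*}
    F^{(k)}(a-1,b,c)&=\frac{1}{a-c}\,Q_{m+1}(a,b,c)\,C(a,b,c)^{-1}F^{(k)}(a,b,c),\\
    F^{(k)}(a,b,c-1)&=(c-a-1)\,Q_0(a+1,b,c)\,Q_{m+1}(a+1,b,c)^{-1}F^{(k)}(a,b,c),\\
    F^{(k)}(a,b-e_l,c)&=\frac{1}{1-b_l}\,Q_l(a+1,b,c+1)\,
    Q_0(a+1,b,c+1)^{-1}F^{(k)}(a,b,c).
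  \end{align*}
\end{Cor}
\begin{proof}
  By continuity, we may assume $c\notin\Z$.
  Integer shifts of the parameters do not change $\Lambda_k$.
  Applying $\Ga(s+1)=s\Ga(s)$ termwise, we find that the operators
  $$
  -(\theta+a),\qquad -(\theta_i+b_i),\qquad \theta+c-1,\qquad \pa_i
  $$
  send $f^{(k)}(a,b,c)$ to $f^{(k)}$ with the parameters
  $(a+1,b,c)$, $(a,b+e_i,c)$, $(a,b,c-1)$, $(a+1,b+e_i,c+1)$, respectively.
  Thus $\kappa f^{(k)}$, with $\kappa:=\Ga(1-a)\Ga(c)\prod_j\Ga(1-b_j)$,
  satisfies (\ref{shift-a})--(\ref{shift-d}), and
  Theorem \ref{main} holds for $\kappa F^{(k)}$.
  The three shifts in the theorem multiply $\kappa$ by
  $1-a$, $1/(c-1)$, and $1-b_l$, which yields the stated factors.
\end{proof}

\end{document}
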